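\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of sharp resolvent estimates]
{A short proof of the sharp resolvent estimates\\ of Kwon and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon and Lee determined, up to a constant, the $L^p$--$L^q$ norm of
$(-\Delta-z)^{-1}$ on $\R^d$ for a large set of exponents outside the range of
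uniform boundedness. We give a short proof of their full theorem, including the
weak type estimates and the lower bounds. The resolvent is written as a damped
evolution in one coordinate, which removes $z$ from the oscillatory analysis.
Bilinear estimates are converted to linear ones by a pointwise inequality with
no loss over the scales.
\end{abstract}
\maketitle

\section{Introduction and main result}

The subject of this note is the best constant $\|(-\Delta-z)^{-1}\|_{p\to q}$
in the inequality
\[
\|(-\Delta-z)^{-1}f\|_{L^q(\R^d)}\le C\|f\|_{L^p(\R^d)},
\qquad f\in\mathcal S(\R^d),
\]
as a function of $z\in\C\setminus[0,\infty)$, where $d\ge2$. For $d\ge3$,
Kenig, Ruiz and Sogge \cite{KRS} found the exponents for which this function is
bounded, and Guti\'errez \cite{Gu} found those for which it is bounded on
$|z|=1$. For the other exponents Kwon and Lee \cite{KL} conjectured that, apart
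from some borderline cases, it is comparable to
\[
\kappa_{p,q}(z):=|z|^{-1+\frac d2(\frac1p-\frac1q)+\gamma_{p,q}}
\dist(z,[0,\infty))^{-\gamma_{p,q}}
\]
whenever it is finite. Here
\begin{equation}\label{gamma}
\gamma_{p,q}:=\max\Big\{0,\ 1-\frac{d+1}2\Big(\frac1p-\frac1q\Big),\
\frac{d+1}2-\frac dp,\ \frac dq-\frac{d-1}2\Big\}.
\end{equation}

\subsection*{The theorem of Kwon and Lee}
We use the notation of \cite{KL}. For points of $[0,1]^2$ put
$(x,y)'=(1-y,1-x)$, and likewise for sets. The convex hull of $X_1,\dots,X_k$
is $[X_1,\dots,X_k]$, and a round bracket removes an endpoint of a segment. Let
\[
B=\Big(\frac{d+1}{2d},\frac{(d-1)^2}{2d(d+1)}\Big),\quad
D=\Big(\frac{d-1}{2d},\frac{d-1}{2d}\Big),\quad
E=\Big(\frac{d+1}{2d},0\Big),\quad H=\Big(\frac12,\frac12\Big),
\]
and define $P_*=(1/p_*,1/p_*)$ and $P_\circ$ by
\begin{align*}
\frac1{p_*}&=\frac{3(d-1)}{2(3d+1)},&
P_\circ&=\Big(\frac{(d+5)(d-1)}{2(d^2+4d-1)},\frac{(d-1)(d+3)}{2(d^2+4d-1)}\Big)
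&&\text{for odd }d,\\
\frac1{p_*}&=\frac{3d-2}{2(3d+2)},&
P_\circ&=\Big(\frac{d^2+3d-6}{2(d^2+3d-2)},\frac{(d-1)(d+2)}{2(d^2+3d-2)}\Big)
&&\text{for even }d.
\end{align*}
The relevant subsets of $[0,1]^2$ are
\begin{align*}
\cR_0&=\big\{0\le x-y\le\tfrac2d\big\}\setminus
\big\{(1,\tfrac{d-2}d),(\tfrac2d,0)\big\},\\
\wt\cR_2&=[B,B',P_\circ',H,P_\circ]\setminus
\big([P_\circ,H)\cup[P_\circ',H)\cup[B,B']\big),\\
\wt\cR_3&=\big\{(x,y)\in\cR_0:\ y<\tfrac{d-1}{d+1}(1-x),\
x<\tfrac{d+1}{2d}\big\}\setminus[D,P_\circ,P_*].
\end{align*}

\begin{thm}[{\cite[Theorem 1.4]{KL}}]\label{main}
Let $d\ge2$ and $z\in\C\setminus[0,\infty)$. The following hold with constants
depending only on $p$, $q$ and $d$.
\begin{enumerate}
\item[(I)] If $(1/p,1/q)\in\wt\cR_2\cup\wt\cR_3\cup\wt\cR_3'$, then
$\|(-\Delta-z)^{-1}\|_{p\to q}\approx\kappa_{p,q}(z)$.
\item[(II)] If $(1/p,1/q)\in\{B,B'\}$, then
$\|(-\Delta-z)^{-1}f\|_{q,\infty}\lesssim|z|^{-1+\frac d{d+1}}\|f\|_{p,1}$.
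\item[(III)] If $(1/p,1/q)\in(B',E']\cap\cR_0$, then
$\|(-\Delta-z)^{-1}f\|_{q,\infty}\lesssim
|z|^{-1+\frac d2(\frac1p-\frac1q)}\|f\|_p$.
\end{enumerate}
\end{thm}

When $d=2$ one has $P_*=P_\circ=D$, and (I) is the whole conjecture.

\subsection*{The proof and earlier work}
The points $P_*$ and $P_\circ$ are defined by the exponents in two deep
results, the oscillatory integral theorem of Guth, Hickman and Iliopoulou
\cite{GHI} and Tao's bilinear theorem \cite{T}. We quote both, as \cite{KL}
does, and otherwise use only textbook facts. The idea of playing them against
each other under parabolic rescaling belongs to \cite{KL}, which builds on
\cite{TVV,Lee,CKLS}. The rest of the argument is replaced in three ways.

First, we do not decompose the multiplier according to the distance to the
sphere. We solve the equation in one coordinate $t$. Then $z$ enters only
through a convolution of norm $O(e^{-c|z-1|t})$ at each fixed $t$, and (II),
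(III) and the upper bound in (I) all come from one estimate which does not
involve $z$ (Proposition \ref{key}). This dispenses with the two-parameter
classes of multipliers and their symbol estimates in \cite[Section 2]{KL}. It
also dispenses with the separate endpoint argument of \cite[Section 4.2]{KL},
which needs the restriction-extension and Stein--Tomas theorems.

Second, an elementary inequality for complex measures (Lemma \ref{point})
replaces the Whitney decomposition, the almost orthogonality in $L^{q/2}$ with
its restriction $q\le4$, and the bilinear interpolation of
\cite[Section 3]{KL}.

Third, the lower bounds follow by applying $-\Delta-z$ to explicit functions,
with no Bessel asymptotics.

Treating a coordinate as time is a classical device; see for example
\cite{KRS,Cu}. The case $p=q>2(d+2)/d$ of Proposition \ref{key} is due to
Rogers and Seeger \cite[Proposition 3.1]{RS}, and off-diagonal estimates of this
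kind for the Schr\"odinger equation are in \cite{LRS}. Lemma \ref{point} is a
variant of the broad--narrow argument of Bourgain and Guth \cite{BG}, arranged
so that the narrow term has coefficient one. The summation trick used in
Sections \ref{sec3} and \ref{sec4} is Bourgain's \cite{B}.

Two later papers are close to Theorem \ref{main}. Gao, Li and Wang \cite{GLW}
enlarge the diagonal range by inserting a stronger oscillatory integral
estimate into the argument of \cite{KL}. He and Sikora \cite{HS} derive
resolvent bounds from Bochner--Riesz bounds by a short functional calculus
argument. They recover the interior of $\wt\cR_2$ in this way
\cite[Remark 2.5]{HS}, but their input is the Bochner--Riesz theorem of
\cite{KL}, which rests on Sections 2 and 3 of that paper.

\subsubsection*{Organization of this paper}
Section \ref{sec2} states the space-time estimate and proves its diagonal case.
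Its proof is completed in Section \ref{sec3}. The upper bounds of Theorem
\ref{main} are deduced in Section \ref{sec4}, and the lower bounds are proved
in Section \ref{sec5}.

\subsubsection*{Notations}
We put $n=d-1$ and write points of $\R^d$ as $X=(x,t)\in\R^n\times\R$. The
Fourier multiplier in $x$ with symbol $m$ is $m(D_x)$. We fix
$\eta\in C_0^\infty((-2,2)^n)$ with $\eta=1$ on $[-1,1]^n$. We also need the
points
\[
O=(0,0),\quad F=(1,0),\quad Z_0=(\tfrac12,0),\quad
S=\big(\tfrac12,\tfrac{d-1}{2(d+1)}\big),\quad
Z=\big(\tfrac12,\tfrac d{2(d+2)}\big).
\]
The points $D,P_\circ,S,B,F$ lie in this order on the line
\begin{equation}\label{line}
\frac{n+2}q=n\Big(1-\frac1p\Big).
\end{equation}
Moreover $P_*\in(O,D]$, $S\in(Z,Z_0)$ and $P_\circ\in[P_*,Z)$. Indeed,
$P_\circ=\vartheta P_*+(1-\vartheta)Z$ with $\vartheta=\frac{3d+1}{d^2+4d-1}$
for odd $d$ and $\vartheta=\frac{3d+2}{d^2+3d-2}$ for even $d$.

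\section{Space-time estimates for localized frequency}\label{sec2}

\subsection{Linear and bilinear oscillatory integral estimates}
These are the two results we quote. For $d=2$ the first is due to H\"ormander
\cite{Ho}. For the form of the second see also \cite[Section 3]{RS}.

\begin{thm}[{\cite[Theorem 1.2 and Section 12]{GHI}}]\label{ghi}
Let $0\le a\in C_0^\infty(\R^d\times\R^n)$, and let $\Phi$ be real and smooth
near $\supp a$. Assume that on $\supp a$ the matrix $\partial_X\partial_y\Phi$
has rank $n$ and the hypersurfaces $y\mapsto\nabla_X\Phi(X,y)$ have definite
second fundamental form. Then, for $p_*<r<\infty$ and $\lambda\ge1$,
\[
\Big\|\int e^{i\lambda\Phi(\cdot,y)}a(\cdot,y)h(y)\,dy\Big\|_{L^r(\R^d)}
\le C_{\Phi,a,r}\,\lambda^{-d/r}\|h\|_{L^r(\R^n)}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Section 9]{T}}]\label{tao}
Let $v>2(d+2)/d$. There are $N$, $\epsilon>0$ and $C$ with the following
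property. Let $\varphi$ be real and smooth, with $\varphi(0)=0$,
$\nabla\varphi(0)=0$ and $\|\varphi-\frac12|\xi|^2\|_{C^N([-2,2]^n)}\le\epsilon$.
If $\wh h_1,\wh h_2$ are supported in subsets of $[-1,1]^n$ at distance at
least $1/3$, then
\[
\big\|(e^{-it\varphi(D_x)}h_1)(e^{-it\varphi(D_x)}h_2)\big\|_{L^{v/2}(\R^d)}
\le C\|h_1\|_2\|h_2\|_2 .
\]
\end{thm}

\subsection{The propagator and its rescalings}
Set
\[
\psi(\xi)=\tfrac12|\xi|^2+\eta(\xi/\epsilon_0)
\big(1-\sqrt{1-|\xi|^2}-\tfrac12|\xi|^2\big),
\]
with $\epsilon_0>0$ fixed so small that $\frac12\le\nabla^2\psi\le2$ on $\R^n$.
Near the origin $\psi=1-\sqrt{1-|\xi|^2}$. For
$\omega=(c,\rho)\in\R^n\times\R$ let
\[
\psi_\omega(\xi)=\frac{\psi(c+\rho\xi)-\psi(c)-\rho\nabla\psi(c)\cdot\xi}{\rho^2}
=\int_0^1(1-s)\langle\nabla^2\psi(c+s\rho\xi)\xi,\xi\rangle\,ds .
\]
The integral defines a smooth function of $(\omega,\xi)$, also at $\rho=0$. We
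have $\frac12\le\nabla^2\psi_\omega\le2$, $\psi_{(0,1)}=\psi$ and
$\psi_{(0,0)}=\frac12|\xi|^2$. Define
\[
U_\omega g(x,t)=e^{-it\psi_\omega(D_x)}\eta(D_x)g(x),\qquad U=U_{(0,1)} .
\]
If $\wh g$ is supported in $c+[-\rho,\rho]^n\subset[-1,1]^n$, a change of
variables gives
\begin{equation}\label{rescale}
|Ug(x,t)|=\big|U_\omega\wt g\big(\rho(x-t\nabla\psi(c)),\rho^2t\big)\big|,
\qquad \wt g(x):=e^{-ic\cdot x/\rho}g(x/\rho).
\end{equation}

Let $\Omega=[O,D,F]\setminus[D,P_\circ,P_*]$, which is the convex hull of
$[O,P_*)\cup(P_\circ,F]$, and let $I_R=[R-1,2R-1)$. The following is our main
estimate.

\begin{prop}\label{key}
Let $(1/p,1/q)\in\Omega$. If $\chi\in C_0^\infty(\R^n)$ is supported close
enough to the origin, then
\[
\|U\chi(D_x)g\|_{L^q(\R^n\times I_R)}\lesssim R^{n(\frac12-\frac1p)}\|g\|_p,
\qquad R\ge1 .
\]
\end{prop}

It is proved in Section \ref{sec3}, after the linear estimates below.

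\subsection{Linear estimates for $U_\omega$}
For $t>0$ let $\Phi_\omega(x,t)=\max_\xi\,(x\cdot\xi-t\psi_\omega(\xi))$. The
maximum is attained at the only critical point
$\xi=(\nabla\psi_\omega)^{-1}(x/t)$, which is nondegenerate. Hence $\Phi_\omega$
is smooth in $(\omega,x,t)$, and $\nabla_{x,t}\Phi_\omega=(\xi,-\psi_\omega(\xi))$.
Thus $y\mapsto\nabla_{x,t}\Phi_\omega(x-y,t)$ is a regular parametrization of
the graph of $-\psi_\omega$, and the phase $\Phi_\omega(x-y,t)$ satisfies the
hypotheses of Theorem \ref{ghi}. Given $0\le\theta\in C_0^\infty(\R^n)$, put
\[
T^\omega_\lambda h(x,t)=\int e^{i\lambda\Phi_\omega(x-y,t)}\theta(x-y)h(y)\,dy .
\]

\begin{lem}\label{unif}
Let $p_*<r\le\infty$. Uniformly in $\omega\in[-1,1]^d$ and $\lambda\ge1$,
\[
\|T^\omega_\lambda h\|_{L^r(\R^n\times[1,2])}\lesssim\lambda^{-d/r}\|h\|_r .
\]
\end{lem}

Only the uniformity is in question. It can be read from the proof in
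\cite{GHI}, as is done in \cite{KL}. It also follows from the statement of
Theorem \ref{ghi}, by the familiar device of passing a smooth curve through a
rapidly convergent sequence (cf.\ \cite{KM}).

\begin{proof}
The case $r=\infty$ is trivial. Since $T^\omega_\lambda$ commutes with
translations and $\theta$ has compact support, we may assume that
$\supp h\subset[0,1]^n$. Let $C(\omega)\in[0,\infty]$ be the best constant for
such $h$ and all $\lambda\ge1$. If it is not bounded on $[-1,1]^d$, there are
$\omega_k$ and $\omega_\infty$ with $C(\omega_k)\ge4^k$ and
$|\omega_k-\omega_\infty|\le2^{-k^2}$. Take
$\beta\in C_0^\infty((\frac78,\frac74))$ equal to $1$ on $[1,\frac32]$, and let
\[
\omega(s)=\omega_\infty+\sum_{k\ge k_0}\beta(2^ks)(\omega_k-\omega_\infty).
\]
This curve is smooth, and it tends to the constant $\omega_\infty$ in $C^\infty$
as $k_0\to\infty$. The hypotheses of Theorem \ref{ghi} are open conditions on a
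compact set. So for large $k_0$ the theorem applies to the single phase
$\Phi_{\omega(y_1)}(x-y,t)$, with amplitude $\theta(x-y)$ times cutoffs in $t$
and $y$. For $k\ge k_0$ this operator agrees with $T^{\omega_k}_\lambda$ on
functions supported in $[2^{-k},\frac322^{-k}]\times[0,1]^{n-1}$. The unit cube
is a union of $2^{k+1}$ translates of this slab. Hence
$C(\omega_k)\lesssim2^k$, a contradiction.
\end{proof}

The next lemma is the usual Carleson--Sj\"olin reduction \cite{CS}; compare
\cite[Section 2.2]{GLW}.

\begin{lem}\label{lin}
Uniformly in $\omega\in[-1,1]^d$, $t\ge0$ and $R\ge1$,
\begin{align}
\|U_\omega g\|_{L^q(\R^n\times[0,1])}&\lesssim\|g\|_p,
&&1\le p\le q\le\infty,\label{short}\\
\|U_\omega g(\cdot,t)\|_\infty&\lesssim(1+t)^{-n/2}\|g\|_1,\label{disp}\\
\|U_\omega g\|_{L^r(\R^n\times[0,R])}&\lesssim R^{n(\frac12-\frac1r)}\|g\|_r,
&&p_*<r\le\infty.\label{diag}
\end{align}
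\end{lem}

\begin{proof}
We have $U_\omega g(\cdot,t)=K_t*g$, where
$K_t(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi-t\psi_\omega(\xi))}\eta(\xi)\,d\xi$.
Integration by parts gives $|K_t(x)|\lesssim(1+|x|)^{-2d}$ for
$|x|\ge8\sqrt n\,t$, and so for all $x$ if $t\le1$. This proves \eqref{short},
and \eqref{disp} for $t\le1$.

Choose $\theta$ equal to $1$ on $|x|\le16\sqrt n$. For $\lambda\ge1$ and
$1\le t\le2$ put
$a_t(x)=\lambda^{n/2}e^{-i\lambda\Phi_\omega(x,t)}\theta(x)K_{\lambda t}(\lambda x)$.
By stationary phase with parameters \cite[Corollary 1.1.8]{So}, $a_t$ stays in
a bounded subset of $C_0^\infty(\R^n)$ as $\omega,\lambda,t$ vary. Also
\[
K_{\lambda t}(\lambda x)=\lambda^{-n/2}e^{i\lambda\Phi_\omega(x,t)}\theta(x)a_t(x)
+O\big(\lambda^{-2d}(1+|x|)^{-2d}\big),
\]
which gives the rest of \eqref{disp}. Now write $a_t$ as a Fourier integral and
use $|\wh a_t(\zeta)|\lesssim(1+|\zeta|)^{-d}$. With
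$h_\zeta(y)=e^{-i\zeta\cdot y}g(\lambda y)$ we get
\[
|U_\omega g(\lambda x,\lambda t)|\lesssim
\lambda^{n/2}\int_{\R^n}\frac{|T^\omega_\lambda h_\zeta(x,t)|}{(1+|\zeta|)^{d}}\,d\zeta
+\lambda^{-d}\int_{\R^n}\frac{|h_0(y)|}{(1+|x-y|)^{2d}}\,dy .
\]
Since $\|h_\zeta\|_r=\lambda^{-n/r}\|g\|_r$, Lemma \ref{unif} yields
$\|U_\omega g\|_{L^r(\R^n\times[\lambda,2\lambda])}\lesssim
\lambda^{n(\frac12-\frac1r)}\|g\|_r$. The exponent is positive. Summing over
dyadic $\lambda\le R$ and adding \eqref{short}, we obtain \eqref{diag}.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec3}

Let $0<\ell\le1$, $Q_0=[-\ell,\ell)^n$ and $\rho_j=2^{-j}\ell$. For $j\ge0$ let
$\cD_j$ be the partition of $Q_0$ into half-open cubes of side $\rho_j/3$. A
\emph{$j$-block} is a cube of side $2\rho_j$ which is a union of $6^n$ members
of $\cD_j$. For $\tau,\tau'\in\cD_j$ we write $\tau\sim\tau'$ if they lie in a
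common $j$-block and $\dist(\tau,\tau')\ge\rho_j/3$.

\begin{lem}\label{point}
For every complex measure $\mu$ on $Q_0$ and every $J\ge0$,
\[
|\mu(Q_0)|\le6^n\sum_{0\le j<J}\
\max_{\substack{\tau,\tau'\in\cD_j\\ \tau\sim\tau'}}|\mu(\tau)\mu(\tau')|^{1/2}
+6^n\max_{\tau\in\cD_J}|\mu(\tau)| .
\]
\end{lem}

\begin{proof}
Start from the $0$-block $Q_0$. Given a $j$-block $Q_j$, let $\tau$ be one of
its $6^n$ cubes with $|\mu(\tau)|$ largest. Let $Q_{j+1}\subset Q_j$ be a cube
made of $3^n$ of these, containing $\tau$ and all those which touch $\tau$.
(Take the triple of $\tau$, and push it inside $Q_j$ if it sticks out.) Then
$Q_{j+1}$ is a $(j+1)$-block. Each remaining cube $\tau'$ of $Q_j$ satisfies
$\tau'\sim\tau$ and $|\mu(\tau')|\le|\mu(\tau)\mu(\tau')|^{1/2}$. Therefore
\[
|\mu(Q_j)|\le|\mu(Q_{j+1})|+6^n\max_{\tau'\sim\tau}|\mu(\tau)\mu(\tau')|^{1/2}.
\]
Iterate, and use $|\mu(Q_J)|\le6^n\max_{\tau\in\cD_J}|\mu(\tau)|$.
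\end{proof}

Define $g_\tau$ by $\wh{g_\tau}=\mathbf 1_\tau\wh g$. We recall that, uniformly
in $j$,
\begin{equation}\label{proj}
\Big(\sum_{\tau\in\cD_j}\|g_\tau\|_u^u\Big)^{1/u}\lesssim\|g\|_u,
\qquad2\le u<\infty .
\end{equation}
Indeed, replace $\mathbf 1_\tau$ by a smooth bump equal to $1$ on $\tau$ and
adapted to its double. The inequality is then clear for $u=2,\infty$, and
follows in between by interpolation. The sharp cutoffs are restored term by
term by the theorem of M.~Riesz.

\begin{proof}[Proof of Proposition \ref{key}]
The estimate holds on $[O,P_*)$ by \eqref{diag} and at $F$ by \eqref{disp}. We
shall show that, for $(1/p,1/q)\in(P_\circ,S)$ and $\ell$ small enough,
\begin{equation}\label{restr}
\|Ug_{Q_0}\|_{L^q(\R^n\times[0,R])}\lesssim R^{n(\frac12-\frac1p)}|A|^{1/p},
\qquad g=\mathbf 1_A,\quad0<|A|<\infty .
\end{equation}
This suffices. If $\supp\chi\subset Q_0$, then $U\chi(D_x)g=\chi(D_x)Ug_{Q_0}$,
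so \eqref{restr} with $2R$ for $R$ gives the desired estimate in restricted
form on $(P_\circ,S)$. Marcinkiewicz interpolation with $F$ gives the strong
estimate on $(P_\circ,F]$, where $p\le q$. The Riesz--Thorin theorem then gives
it on $\Omega$.

Let $J\ge0$ be the least integer with $\rho_J^2R\le1$, so that
$\rho_J^2R\ge\ell^2/4$. Apply Lemma \ref{point} at each $(x,t)$ to the measure
$\mu(\tau)=Ug_\tau(x,t)$. We get $|Ug_{Q_0}|\le6^n\sum_{j=0}^JM_j$, where
\[
M_j=\max|Ug_\tau\,Ug_{\tau'}|^{1/2}.
\]
The maximum is over the pairs $\tau\sim\tau'$ in $\cD_j$ if $j<J$, and over the
pairs $\tau=\tau'$ in $\cD_J$ if $j=J$. We claim that
\begin{equation}\label{Mj}
\|M_j\|_{L^v(\R^n\times[0,R])}\lesssim L_j|A|^{1/u},\qquad
L_j:=R^{n(\frac12-\frac1u)}\rho_j^{\,n(1-\frac1u)-\frac{n+2}v},
\end{equation}
whenever $(1/u,1/v)$ is in the convex hull of $(O,P_*)\cup(Z,Z_0)$ and $\ell$
is small enough in terms of $u,v$.

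By H\"older's inequality we need only consider the two segments, that is,
$p_*<u=v<\infty$, or $u=2$ and $2(d+2)/d<v<\infty$. Take a pair $\tau,\tau'$
occurring in $M_j$, let $c$ be the center of a $j$-block containing it, and let
$\omega=(c,\rho_j)$. In the notation of \eqref{rescale},
\[
\big\||U_\omega\wt{g_\tau}\,U_\omega\wt{g_{\tau'}}|^{1/2}
\big\|_{L^v(\R^n\times[0,\rho_j^2R])}
\lesssim(\rho_j^2R)^{n(\frac12-\frac1u)}
\big(\|\wt{g_\tau}\|_u\|\wt{g_{\tau'}}\|_u\big)^{1/2}.
\]
For $j=J$ this is \eqref{short}. For $j<J$ and $u=v$ it follows from
\eqref{diag} and the Cauchy--Schwarz inequality. For $j<J$ and $u=2$ it is
Theorem \ref{tao}, which applies to $\psi_\omega$ for small $\ell$ because
$\omega=O(\ell)$. Since $\|\wt{g_\tau}\|_u=\rho_j^{n/u}\|g_\tau\|_u$, the
identity \eqref{rescale} turns this into
\[
\big\||Ug_\tau\,Ug_{\tau'}|^{1/2}\big\|_{L^v(\R^n\times[0,R])}
\lesssim L_j\big(\|g_\tau\|_u\|g_{\tau'}\|_u\big)^{1/2}.
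\]
Bound the maximum in $M_j$ by the $\ell^v$ sum. Each cube occurs in $O(1)$
pairs, so the left side of \eqref{Mj} is
$\lesssim L_j(\sum_\tau\|g_\tau\|_u^v)^{1/v}$. As $v\ge u$, \eqref{proj} proves
the claim.

Now let $(1/p,1/q)\in(P_\circ,S)$. This point is interior to the triangle
$[P_\circ,Z,Z_0]$, hence to $[O,P_*,Z,Z_0]$. So \eqref{Mj} holds with $v=q$ and
$1/u=1/p\pm\epsilon$ for some $\epsilon>0$. In view of \eqref{line}, these two
bounds say that
\[
\|M_j\|_{L^q(\R^n\times[0,R])}\lesssim R^{n(\frac12-\frac1p)}|A|^{1/p}
\min_\pm\Big(\frac{|A|}{(\rho_jR)^n}\Big)^{\pm\epsilon}.
\]
The sum of the last factor over $j$ is bounded independently of $A$ and $R$.
This proves \eqref{restr}.
\end{proof}

\section{Resolvent estimates: upper bounds in Theorem \ref{main}}\label{sec4}

\subsection{Reduction}
By scaling and complex conjugation we may assume $|z|=1$ and $\im z\ge0$. Put
$\delta=|z-1|$, so that $0<\delta\le2$ and $\delta\approx\dist(z,[0,\infty))$.
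All implicit constants below are independent of $z$.

Each estimate below uses Proposition \ref{key} at finitely many points. Fix
$\chi$ admissible for these, equal to $1$ near the origin, and supported in the
set where $|\xi|<1/2$ and $\psi=1-\sqrt{1-|\xi|^2}$. Choose finitely many
$\phi_i\in C_0^\infty(\R^d)$ with $\sum\phi_i=1$ near the unit sphere, each
supported in a small ball centered on the sphere. The multiplier
\[
\Big(1-\sum\phi_i(\xi,\sigma)\Big)(|\xi|^2+\sigma^2-z)^{-1}
\]
is a symbol of order $-2$, uniformly in $z$. Its kernel decays rapidly at
infinity. Near the origin it is $O(|X|^{2-d})$ if $d\ge3$, and
$O(|X|^{-\epsilon})$ for every $\epsilon>0$ if $d=2$ \cite[Chapter VI]{St}. By
the Young and Hardy--Littlewood--Sobolev inequalities, this part of the
resolvent has norm $O(1)$ at each point of $\cR_0$. That covers all exponents
in Theorem \ref{main}.

If the balls are small enough, then after a rotation depending on $i$ we have
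$\phi_i(\xi,\sigma)=\phi_i(\xi,\sigma)\chi(\xi)$. Since $\phi_i$ has an
integrable kernel, it remains to prove the upper bounds for
\[
\cG:=\chi(D_x)(-\Delta-z)^{-1}.
\]

\subsection{The resolvent as a damped evolution}
For $|\xi|\le1/2$ let $w(\xi)=\sqrt{z-|\xi|^2}$, with $\im w>0$ and
$\re w\ge0$. From
$\frac1{2\pi}\int e^{it\sigma}(\sigma^2-w^2)^{-1}d\sigma=\frac i{2w}e^{i|t|w}$
we obtain, writing $f_s=f(\cdot,s)$,
\[
\cG f(\cdot,t)=\int_\R V(|t-s|)f_s\,ds,\qquad
V(t):=\Big(\frac{i\chi}{2w}e^{itw}\Big)(D_x).
\]
Restricting the integral to $|t-s|\in I_{2^k}$ defines a convolution operator
$\cG_k$, and $\cG=\sum_{k\ge0}\cG_k$.

\begin{lem}\label{piece}
There is $c_0>0$ such that, for $(1/p,1/q)\in\Omega$,
\[
\|\cG_k\|_{p\to q}=\|\cG_k\|_{q'\to p'}\lesssim
e^{-c_0\delta2^k}\,2^{k(\frac{d+1}2-\frac dp)} .
\]
\end{lem}

\begin{proof}
The equality is duality for convolutions. Let $w_0=\sqrt{1-|\xi|^2}$. On
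$|\xi|\le1/2$ we have $|w|\approx|w+w_0|\approx1$, and the derivatives of $w$
are bounded. Hence each derivative of $w-w_0=(z-1)/(w+w_0)$ is $O(\delta)$.
Also $\im w\gtrsim\delta$, because
\[
\dist(z,[0,\infty))\le|w^2-(\re w)^2|\le2|w|\im w .
\]
Take $\wt\chi\in C_0^\infty(\{|\xi|<1/2\})$ equal to $1$ on $\supp\chi$. Since
$w_0=1-\psi$ there,
\[
V(t)g=b_t(D_x)\big[U\chi(D_x)g(\cdot,t)\big],\qquad
b_t:=\frac{i\wt\chi}{2w}\,e^{it}e^{it(w-w_0)} .
\]
For $t\ge0$ we have
$|\partial^\alpha b_t|\lesssim(1+\delta t)^{|\alpha|}e^{-t\im w}
\lesssim e^{-c_0\delta t}$. So the kernel of $b_t(D_x)$ has $L^1$ norm
$O(e^{-c_0\delta t})$. With $R=2^k$, Proposition \ref{key} gives
\[
\|V(t)g\|_{L^q(\R^n\times I_R)}\lesssim
e^{-c_0\delta R}R^{n(\frac12-\frac1p)}\|g\|_p .
\]
Apply H\"older's inequality in $s$, and then Minkowski's inequality (recall
that $p\le q$). With the usual change if $p=\infty$, we get
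\[
\|\cG_kf\|_q\lesssim R^{1-\frac1p}
\Big(\int\|V(t)f_s\|_{L^q(\R^n\times I_R)}^p\,ds\Big)^{1/p}
\lesssim e^{-c_0\delta R}R^{\frac{d+1}2-\frac dp}\|f\|_p .\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound in (I)}
The set $\wt\cR_3\cup(P_\circ,B)$ lies in $\Omega\cap\cR_0$, and
$\frac{d+1}2-\frac dp>0$ on it. Summing Lemma \ref{piece} over $k$, we obtain
there
\[
\|(-\Delta-z)^{-1}\|_{p\to q}\lesssim\delta^{-(\frac{d+1}2-\frac dp)}
\lesssim\delta^{-\gamma_{p,q}} .
\]
This settles $\wt\cR_3$, and $\wt\cR_3'$ follows by duality. On the line
\eqref{line} we have $\frac{d+1}2-\frac dp=1-\frac{d+1}2(\frac1p-\frac1q)$.
Hence
\[
\|(-\Delta-z)^{-1}\|_{p\to q}\lesssim\delta^{-1+\frac{d+1}2(\frac1p-\frac1q)}
\]
on $(P_\circ,B)$. The same bound holds on $(P_\circ',B')$ by duality, and at
$H$ by Plancherel's theorem. By interpolation it holds on the convex hull of
these three sets, which contains $\wt\cR_2$. The right side is again
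$\lesssim\delta^{-\gamma_{p,q}}$. \qed

\subsection{Proof of (II) and (III)}
In each case $(1/p,1/q)$ is the midpoint of two points $(1/p_\pm,1/q_\pm)$ at
which Lemma \ref{piece} gives
\[
\|\cG_k\|_{p_\pm\to q_\pm}\lesssim2^{\pm\epsilon k}
\]
for some $\epsilon>0$. For $B$ take two points of $(P_\circ,F)$ symmetric about
$B$, and for $B'$ take their duals. For $Y'$ with $Y\in(B,E]$ take the duals of
$Y\mp(\epsilon/d,0)$, which are in $\Omega$ for small $\epsilon$. In this last
case $p_+=p_-=p$.

Given $\Lambda>0$, use the first bound for $2^k\le\Lambda$ and the second for
$2^k>\Lambda$. For any set $\Gamma\subset\R^d$ of finite measure we get
\[
\int_\Gamma|\cG f|\lesssim\sum_\pm\Lambda^{\pm\epsilon}\|f\|_{p_\pm}
|\Gamma|^{1-1/q_\pm}.
\]
Choosing $\Lambda$ to make the two terms equal, we find
$\|\cG f\|_{q,\infty}\lesssim(\|f\|_{p_+}\|f\|_{p_-})^{1/2}$. When $p_\pm=p$
this is (III). At $B$ and $B'$ it is (II) for characteristic functions, which
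implies (II) because $L^{q,\infty}$ is normable. The powers of $|z|$ come from
scaling, since $\frac1p-\frac1q=\frac2{d+1}$ at $B$ and $B'$. \qed

\section{Lower bounds for the resolvent}\label{sec5}

Again let $|z|=1$ and $\delta=|z-1|$. For $0\ne u\in C_0^\infty(\R^d)$,
\[
\|(-\Delta-z)^{-1}\|_{p\to q}\ge\frac{\|u\|_q}{\|(-\Delta-z)u\|_p}.
\]
Fix $\phi\in C_0^\infty(\{|X|<2\})$ with $\phi=1$ on $|X|\le1$. We take the
four entries of \eqref{gamma} in turn. The choice $u=\phi$ gives a quotient
$\gtrsim1$.

Next take the Knapp example $u=e^{it}\phi(\delta^{1/2}x,\delta t)$. Then
$(-\Delta-z)u=O(\delta)$, and both $\supp u$ and $\{|u|=1\}$ have measure
$\approx\delta^{-(d+1)/2}$. The quotient is
$\gtrsim\delta^{-1+\frac{d+1}2(\frac1p-\frac1q)}$.

For the third entry let $\zeta^2=z$ with $\re\zeta\ge0$, so that
$|\zeta-1|\le\delta$, and take
\[
u(X)=\phi(\delta X)h(X),\qquad h(X)=\int_{\mathbb S^{d-1}}e^{i\zeta X\cdot\nu}\,d\nu .
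\]
We have $|u|\gtrsim1$ on $|X|\le1/2$, so $\|u\|_q\gtrsim1$. Since
$(-\Delta-z)h=0$,
\[
(-\Delta-z)u=-2\delta\,(\nabla\phi)(\delta X)\cdot\nabla h
-\delta^2(\Delta\phi)(\delta X)\,h ,
\]
which is supported where $1\le\delta|X|\le2$. For such $X$ the functions
$\nu\mapsto e^{i(\zeta-1)X\cdot\nu}$ are bounded in $C^\infty(\mathbb S^{d-1})$.
The decay of the Fourier transform of a smooth density on the sphere
\cite[Chapter VIII]{St} therefore gives $|h|+|\nabla h|\lesssim\delta^{(d-1)/2}$
there. Thus $\|(-\Delta-z)u\|_p\lesssim\delta^{\frac{d+1}2-\frac dp}$, as
required.

The fourth entry follows from the third by duality. Hence
$\|(-\Delta-z)^{-1}\|_{p\to q}\gtrsim\delta^{-\gamma_{p,q}}$, and scaling
completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Estimations de certaines fonctions maximales},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

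\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral
operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21}
(2011), 1239--1295.

\bibitem{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a
multiplier problem for the disc}, Studia Math. \textbf{44} (1972), 287--299.

\bibitem{CKLS} Y. Cho, Y. Kim, S. Lee and Y. Shim, \emph{Sharp $L^p$--$L^q$
estimates for Bochner--Riesz operators of negative index in $\R^n$, $n\ge3$},
J. Funct. Anal. \textbf{218} (2005), 150--167.

\bibitem{Cu} J.-C. Cuenin, \emph{Eigenvalue bounds for Dirac and fractional
Schr\"odinger operators with complex potentials}, J. Funct. Anal. \textbf{272}
(2017), 2987--3018.

\bibitem{GLW} C. Gao, J. Li and L. Wang, \emph{A type of oscillatory integral
operator and its applications}, arXiv:2201.01021.

\bibitem{GHI} L. Guth, J. Hickman and M. Iliopoulou, \emph{Sharp estimates for
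oscillatory integral operators via polynomial partitioning}, Acta Math.
\textbf{223} (2019), 251--376.

\bibitem{Gu} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the
Ginzburg--Landau equation}, Math. Ann. \textbf{328} (2004), 1--25.

\bibitem{HS} D. He and A. Sikora, \emph{Resolvent growth, Bochner--Riesz
summability, and the Fefferman obstruction}, arXiv:2612.14230.

\bibitem{Ho} L. H\"ormander, \emph{Oscillatory integrals and multipliers on
$FL^p$}, Ark. Mat. \textbf{11} (1973), 1--11.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev
inequalities and unique continuation for second order constant coefficient
differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{KM} A. Kriegl and P. W. Michor, \emph{The Convenient Setting of Global
Analysis}, Amer. Math. Soc., 1997.

\bibitem{KL} Y. Kwon and S. Lee, \emph{Sharp resolvent estimates outside of the
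uniform boundedness range}, Comm. Math. Phys. \textbf{374} (2020), 1417--1467;
arXiv:1810.09740.

\bibitem{Lee} S. Lee, \emph{Improved bounds for Bochner--Riesz and maximal
Bochner--Riesz operators}, Duke Math. J. \textbf{122} (2004), 205--232.

\bibitem{LRS} S. Lee, K. M. Rogers and A. Seeger, \emph{On space-time estimates
for the Schr\"odinger operator}, J. Math. Pures Appl. \textbf{99} (2013),
62--85.

\bibitem{RS} K. M. Rogers and A. Seeger, \emph{Endpoint maximal and smoothing
estimates for Schr\"odinger equations}, J. Reine Angew. Math. \textbf{640}
(2010), 47--66.

\bibitem{So} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis},
Cambridge Univ. Press, 1993.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem{T} T. Tao, \emph{A sharp bilinear restriction estimate for
paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

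\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the
restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998),
967--1000.

\end{thebibliography}
\end{document}
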